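\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ema}{\mbox{\sc Ema}}
\newcommand{\rma}{\mbox{\sc Rma}}
\newcommand{\eff}{\mbox{\sc Eff}}
\newcommand{\lga}{\log_{1/\alpha}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Efficiency of Revenue-Optimal Auctions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Aggarwal, Goel and Mehta: for i.i.d.\ values with a monotone hazard rate, $\log_{e/(e-1)}k+O(1)$ extra bidders are necessary and sufficient for Myerson's auction to be as efficient as the Vickrey auction with $k$ bidders. We recover their upper and lower bounds in full, the former with a better constant. The same argument handles $t$ identical items, where it replaces their additional term of order $t\log\log k$ by $8(t-1)$.

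The proof rests on the fact that the density is at most $1/r$ below the reserve price $r$. This allows the relevant integral to be estimated in one line for every distribution, with no reduction to a worst case.
\end{abstract}

\section{Introduction}

A seller who wants the most revenue sets a reserve price, and so sometimes keeps an item that a buyer values. A seller who wants the most efficiency sets none. Either seller can make up for the neglected objective by recruiting more bidders. Bulow and Klemperer~\cite{BK} proved that one recruit repairs the revenue of the efficient auction. Aggarwal, Goel and Mehta~\cite{AGM} proved that repairing the efficiency of the revenue-optimal auction takes logarithmically many.

In this paper we derive the second result directly. The complete proof of the upper bound consists of Lemma~\ref{lem:basic} and the two displays (\ref{eq:diff}) and (\ref{eq:key}). The lower bound is the same calculation with the inequality reversed.

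\subsection{Model}

A seller has one item or, in Section~\ref{sec:multi}, $t$ identical items. Bidders want one item each, and their values are independent draws from a distribution on $[0,\infty)$. Write $F(x)=\Pr[v<x]$, and let $b\in(0,\infty]$ be the top of the support. We assume that the distribution has a density $f$ on $[0,b)$, and we allow an atom at $b$. It has a \emph{monotone hazard rate} (MHR) if $h=f/(1-F)$ is non-decreasing on $[0,b)$. Such a distribution has an exponentially decaying tail, so all expectations below are finite.

We write $\eff(M)$ for the expected total value of the winners of an auction $M$. Throughout, $k\ge1$ and $m\ge0$ are integers, and $\alpha=1-1/e$.

\subsection{The Auctions of Vickrey and Myerson}

We keep the notation of~\cite{AGM}. The efficiency maximizing auction with $n$ bidders, $\ema(n)$, serves the highest bidders until items or bidders run out~\cite{Vickrey}. The revenue maximizing auction $\rma(n)$ does the same among the bidders whose value is at least the \emph{reserve price} $r$, the point where the virtual value $x-1/h(x)$ changes sign~\cite{Myerson}. That is,
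\[
r=\sup\{x<b:\ x\,h(x)\le1\}\in(0,\infty).
\]
Payments will play no role.

\subsection{Related Work}

The original proof~\cite{AGM} sorts MHR distributions by the pair $(r,F(r))$, constructs a shifted exponential distribution in each class, and shows that it is the worst member of its class. It then evaluates the efficiency loss for this member through a recurrence, and finishes by analyzing the sign of $x^{k+m}+\ln(1-x)+\sum_{i\le k}x^i/i$ through its derivative. Our proof needs none of these steps. The theorem is quoted in later work on revenue and welfare~\cite{DPPS,KY}, but we know of no other proof of it.

Several ingredients are borrowed. The bounds $h\le1/r$ and $F(r)\le\alpha$ in Lemma~\ref{lem:basic} are standard; see~\cite{AGM}, and~\cite{HMS} for the second. Identity (\ref{eq:diff}) is an unconditional form of the comparison of gain and loss in~\cite{AGM}, and the examples in Sections~\ref{sec:lower} and~\ref{sec:regular} come from that paper. Our contribution is the estimate (\ref{eq:key}) and its use for both bounds and for many items.

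On neighboring questions, Abhishek and Hajek~\cite{AH} bound the efficiency loss of optimal auctions without extra bidders. Babaioff, Feng and Luo~\cite{BFL} determine how many extra bidders the efficient multi-unit auction needs to match the optimal \emph{revenue} under MHR, again by a reduction to worst-case distributions.

\subsection{Our Results}

We prove the following about the number $m$ of extra bidders needed for $\eff(\rma(k+m))\ge\eff(\ema(k))$. No result of~\cite{AGM} is assumed.

\begin{itemize}
\item \emph{One item, upper bound (Theorem~\ref{thm:upper}).} For every MHR distribution and every $k$, any $m\ge1+\lga(k+1)$ suffices. This contains the main theorem of~\cite{AGM}, which requires $m\ge\lfloor\lga 2k\rfloor+2$.

\item \emph{One item, lower bound (Theorem~\ref{thm:lower}).} For a truncated exponential distribution, no $m\le1+\lga\frac{k+1}{e}$ suffices. This is exactly the lower bound of~\cite{AGM}. An optional refinement (Theorem~\ref{thm:sharp}) brings the upper bound within less than one of it for $k\ge2$.

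\item \emph{Many items (Theorem~\ref{thm:multi}).} With $t$ items, $8(t-1)$ bidders beyond our one-item bound suffice for all $k$ and $t$. This contains the multi-item theorem of~\cite{AGM}.
\end{itemize}

\subsection*{Outline}

Section~\ref{sec:setup} contains the only lemma, and Section~\ref{sec:one} proves the main theorem. Section~\ref{sec:multi} treats many items. Section~\ref{sec:regular} shows that MHR cannot be weakened to regularity.

\section{Basic Setup}
\label{sec:setup}

Let $\phi=F(r)$ be the probability that a value falls below the reserve price.

\begin{lemma}
\label{lem:basic}
For an MHR distribution, $rf\le1-F\le1$ on $[0,r)$, and $\phi\le\alpha$.
\end{lemma}

\begin{proof}
For $0\le x<y<r$ we have $h(x)\le h(y)\le1/y$. Letting $y\uparrow r$ gives $h(x)\le1/r$, which is the first claim. Hence $1-\phi=\exp\left(-\int_0^rh\right)\ge1/e$.
\end{proof}

\section{Selling one item}
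\label{sec:one}

\subsection{The difference in efficiency}

The winning value in $\ema(k)$ is at least $x$ with probability $1-F(x)^k$. For $x>0$, the auction $\rma(n)$ has a winner of value at least $x$ with probability $1-F(\max\{x,r\})^n$. Integrate over $x$ and subtract, with $n=k+m$. The difference $\Delta=\eff(\rma(k+m))-\eff(\ema(k))$ is
\begin{equation}
\label{eq:diff}
\Delta=\int_0^rF^k\,dx\;-\;r\phi^{k+m}\;+\;\int_r^\infty\left(F^k-F^{k+m}\right)dx .
\end{equation}

\subsection{Upper bound on the number of extra bidders}
\label{sec:upper}

Let $m\ge1+\lga(k+1)$, so that $\phi^{m-1}\le\alpha^{m-1}\le1/(k+1)$. Since $1\ge rf$ on $[0,r)$,
\begin{equation}
\label{eq:key}
\int_0^rF^k\,dx\;\ge\;r\int_0^rF^kf\,dx\;=\;\frac{r\phi^{k+1}}{k+1}\;\ge\;r\phi^{k+m}.
\end{equation}
The last integral in (\ref{eq:diff}) is non-negative, so $\Delta\ge0$. As $\lfloor\lga2k\rfloor+2>1+\lga(k+1)$, we have proved the following.

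\begin{theorem}[Upper bound, one item]
\label{thm:upper}
For every MHR distribution, every $k\ge1$ and every $m\ge1+\lga(k+1)$,
\[
\eff(\rma(k+m))\ge\eff(\ema(k)).
\]
In particular, this holds whenever $m\ge\lfloor\lga2k\rfloor+2$.
\end{theorem}

\subsection{Lower bound on the number of extra bidders}
\label{sec:lower}

Fix $r>0$ and $0\le\epsilon\le r$. Let $G_\epsilon$ have $F(x)=1-e^{-x/r}$ on $[0,r]$, with the remaining mass $1/e$ spread uniformly over $[r,r+\epsilon]$ (an atom at $r$ if $\epsilon=0$). Its hazard rate is $1/r$ below $r$ and $1/(r+\epsilon-x)\ge1/r$ above $r$. So it is MHR, its reserve price is $r$, and $\phi=\alpha$.

Let $m\le1+\lga\frac{k+1}{e}$, so that $\alpha^{m-1}\ge e/(k+1)$. Now $1<erf$ on $[0,r)$, and (\ref{eq:key}) is reversed:
\[
\int_0^rF^k\,dx\;<\;er\int_0^rF^kf\,dx\;=\;\frac{er\alpha^{k+1}}{k+1}\;\le\;r\alpha^{k+m}.
\]
The two ends of this chain do not depend on $\epsilon$, and the last integral in (\ref{eq:diff}) is at most $\epsilon$. Thus $\Delta<0$ when $\epsilon$ is zero or small enough. Recalling that $1/e=1-\alpha$, we obtain the lower bound.

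\begin{theorem}[Lower bound, one item]
\label{thm:lower}
Let $m(k)=\lfloor\lga\left((k+1)(1-\alpha)\right)\rfloor+1$. Under $G_0$, for every $r>0$, every $k\ge1$ and every $m\le m(k)$,
\[
\eff(\rma(k+m))<\eff(\ema(k)).
\]
For each $k$ and $r$, the same holds under the continuous distribution $G_\epsilon$ for all small enough $\epsilon>0$.
\end{theorem}

The thresholds $1+\lga(k+1)$ and $1+\lga\frac{k+1}{e}$ differ by $\lga e\approx2.18$.

\subsection{Sharpening the constant}

The theorems above are complete. However, the abstract of~\cite{AGM} quotes the figure $1+\lga k$, which is smaller than the one in their theorem. We can reach it too, by using $rf\le1-F$ in place of $rf\le1$.

Let $k\ge2$ and $m\ge1+\lga(1+k/e)$. Then $m\ge3$, because $1+2/e>1/\alpha$. We may assume $\phi>0$, since otherwise $\Delta\ge0$ by (\ref{eq:diff}). The weight $u^k$ on $[0,\phi]$ has mass $\frac{\phi^{k+1}}{k+1}$ and barycenter $\frac{k+1}{k+2}\phi$. Substituting $u=F(x)$ and applying Jensen's inequality to $1/(1-u)$, we get
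\[
\frac1r\int_0^rF^k\,dx\;\ge\;\int_0^\phi\frac{u^k}{1-u}\,du\;\ge\;\frac{\phi^{k+1}}{k+1-\frac{(k+1)^2}{k+2}\phi}\;\ge\;\frac{\phi^{k+1}}{1+k(1-\phi)} .
\]
So $\Delta\ge0$ provided that $\phi^{m-1}+k\phi^{m-1}(1-\phi)\le1$. For $m\ge3$ both summands increase with $\phi$ on $[0,2/3]\supset[0,\alpha]$, so their sum is at most $\alpha^{m-1}(1+k/e)\le1$. Finally, for $k\ge2$ we have $1+k/e\le k$ and $\frac{k+e}{k+1}<1/\alpha$. This gives the following.

\begin{theorem}[Sharper constant]
\label{thm:sharp}
For $k\ge2$, the inequality of Theorem~\ref{thm:upper} holds whenever $m\ge1+\lga(1+k/e)$, and in particular whenever $m\ge1+\lga k$. The least $m$ that suffices for all MHR distributions is $m(k)+1$ or $m(k)+2$.
\end{theorem}

The figure $1+\lga k$ is false for $k=1$: under $G_0$ we have $\eff(\rma(2))=(1-\alpha^2)r<\alpha r=\eff(\ema(1))$.

\section{Extension to many items}
\label{sec:multi}

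Suppose that there are $t$ items. We may assume $t\le k$, since discarding items beyond the $k$th leaves $\eff(\ema(k))$ unchanged and cannot raise the efficiency of $\rma$. An additional bidder never lowers the efficiency of $\rma$, so it is enough to check the smallest $m$ in each claimed range.

If the items are offered at price $x$ to $n\ge t$ bidders, the expected number left unsold is
\[
U_n(x)=\sum_{j=0}^{t-1}(t-j)\binom njF(x)^{n-j}(1-F(x))^j .
\]
The expected number of winners with value at least $x$ is $t-U_k(x)$ in $\ema(k)$, and $t-U_n(\max\{x,r\})$ in $\rma(n)$. Integrating over $x$ and using $U_{k+m}\le U_k$ gives, as in (\ref{eq:diff}),
\[
\Delta\;\ge\;\int_0^rU_k(x)\,dx-r\,U_{k+m}(r).
\]
We compare the two sums term by term. On $[0,r)$ we have $1-F\ge1-\phi$ and $1\ge rf$, so for $m\ge1$,
\begin{align*}
\int_0^rF^{k-j}(1-F)^j\,dx&\;\ge\;\frac{1}{k+1}\cdot r\phi^{k-j+1}(1-\phi)^j,\\
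r\phi^{k+m-j}(1-\phi)^j&\;\le\;\alpha^{m-1}\cdot r\phi^{k-j+1}(1-\phi)^j .
\end{align*}
Therefore $\Delta\ge0$ whenever
\begin{equation}
\label{eq:multi}
(k+1)\,\alpha^{m-1}\binom{k+m}{j}\Big/\binom kj\;\le\;1\qquad\text{for all }0\le j<t .
\end{equation}
We verify (\ref{eq:multi}) for two choices of $m$.

First let $m=\lceil\lga(k+1)\rceil+1+8(t-1)$, so that $(k+1)\alpha^{m-1}\le\alpha^{8(t-1)}$. From $k+1\le2^k\le\alpha^{-2k}$ we get $m\le2k+1+8(t-1)\le11k$. For $j\ge1$, the standard bounds $(n/j)^j\le\binom nj\le(en/j)^j$ show that the ratio of binomial coefficients is at most $(12e)^j$, and for $j=0$ it equals $1$. Since $12e<33<\alpha^{-8}$, condition (\ref{eq:multi}) holds.

Next let $m=\lfloor\lga2k\rfloor+2$, with $t$ fixed and $k\to\infty$. Then $(k+1)\alpha^{m-1}\le\frac{k+1}{2k}\to\frac12$, while the ratio of binomial coefficients is $\prod_{i=0}^{j-1}\left(1+\frac{m}{k-i}\right)\to1$. So (\ref{eq:multi}) holds for large $k$.

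\begin{theorem}[Upper bound, many items]
\label{thm:multi}
With $t$ identical items and any MHR distribution, $\eff(\rma(k+m))\ge\eff(\ema(k))$ in each of the following cases:
\begin{enumerate}
\item[(i)] $k$ and $t$ are arbitrary, and $m\ge1+\lga(k+1)+8(t-1)$;
\item[(ii)] $k$ is large enough in terms of $t$, and $m\ge\lfloor\lga2k\rfloor+2$.
\end{enumerate}
\end{theorem}

The multi-item theorem of~\cite{AGM} says that $m+s$ extra bidders suffice when $m\ge\lfloor\lga2k\rfloor+2$, $s\ge t+(1+\epsilon)t\log m$, $\epsilon>0$ and $k$ is large. Case (i) implies this as soon as $\log m\ge7$, uniformly in $t$ and $\epsilon$. Case (ii) shows that for fixed $t$ one may take $s=0$.

\section{Regular distributions}
\label{sec:regular}

A distribution is \emph{regular} if its virtual value is non-decreasing. Identity (\ref{eq:diff}) also confirms the observation of~\cite{AGM} that no number of extra bidders suffices for this larger class.

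Take one item, let $F(x)=x/(x+\epsilon)$ on $[0,1)$, and put the remaining mass at $1$. The virtual value is $-\epsilon$ on $[0,1)$ and $1$ at the atom. So the distribution is regular, with $r=1$ and $\phi=1/(1+\epsilon)$. Using $F^k\le F$ and $\phi^{k+m}\ge1-(k+m)\epsilon$ in (\ref{eq:diff}), we find
\[
\Delta\;\le\;\int_0^1F\,dx-1+(k+m)\epsilon\;=\;\epsilon\left(k+m-\ln(1+1/\epsilon)\right),
\]
which is negative for $\epsilon=e^{-(k+m)}$.

\end{document}
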